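\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sN}{\mathsf{N}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Cov}{Cov}
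\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Approximate counting of single cut-and-join scenarios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The single cut-and-join model describes a genome as an involution and a rearrangement as multiplication by a transposition or a $3$-cycle. The distance between two genomes is easy to compute in this model, while counting the shortest scenarios is $\#\mathsf P$-complete. Bailey et al.\ (Theoret.\ Comput.\ Sci., 2024) asked whether this count can be approximated in polynomial time, whether it stays hard when the two genomes form no alternating cycle, and whether the median problem is $\mathsf{NP}$-hard. We answer all three questions affirmatively. Our main result is a fully polynomial randomized approximation scheme, together with an almost uniform sampler, for arbitrary pairs of genomes. It rests on a two-sided estimate for the probability that a sum of independent bounded vectors falls near its mean. This estimate loses only a factor exponential in the dimension and needs no assumption on the covariance.
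\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Genome rearrangement models measure how far apart two genomes with the same genes are. One fixes a set of elementary operations and looks for a shortest sequence of them, called a sorting scenario, which turns the first genome into the second. There are usually very many such scenarios, and a single one may be unrepresentative. For statistical purposes one therefore wants to count them and to sample them uniformly, see the survey \cite{ms-2015}.

Three closely related models allow both linear and circular chromosomes. In the single cut or join model of Feij\~ao and Meidanis \cite{fm-2011}, sorting scenarios can be counted exactly in polynomial time \cite{mkt-2014}, and a median of several genomes can be found in polynomial time \cite{fm-2011}. In the double cut-and-join model \cite{yaf-2005}, Mikl\'os and Tannier \cite{mt-2012} gave a fully polynomial randomized approximation scheme (FPRAS) for the number of sorting scenarios, and Tannier, Zheng and Sankoff \cite{tzs-2009} showed that the median problem is $\mathsf{NP}$-hard.

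The single cut-and-join model of Bergeron, Medvedev and Stoye \cite{bms-2010} lies between these two. A \emph{genome} with $n$ genes is an involution $\gamma$ of the set of $2n$ gene extremities. Its $2$-cycles are called \emph{adjacencies} and its fixed points \emph{telomeres}. A \emph{cut} turns an adjacency into two telomeres, and a \emph{join} does the opposite. A \emph{cut-join} replaces an adjacency $ab$ and a telomere $c$ by the adjacency $ac$ and the telomere $b$. We denote by $d(\gamma,\delta)$ the least number of these operations needed to turn $\gamma$ into $\delta$, and by $H(\gamma,\delta)$ the number of sorting scenarios. The adjacencies of $\gamma$ and $\delta$ form alternating paths and cycles, called \emph{components}, and $d(\gamma,\delta)$ can be read off from them \cite{bms-2010}.

Bailey et al.\ \cite{bailey-2024} proved that computing $H(\gamma,\delta)$ is $\#\mathsf P$-complete, using instances in which all components are cycles. In \cite[Section 6]{bailey-2024} they asked whether $H(\gamma,\delta)$ has an FPRAS, whether exact counting remains hard when all components are paths, and whether the median problem is $\mathsf{NP}$-hard. The sequel \cite{bailey-fpt} gives counting and sampling algorithms which are fixed-parameter tractable in the number of nontrivial components. As far as we know, these are the best algorithms so far, and the three questions have remained open. In this paper we settle them.

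\subsection{Results}
The following theorem combines Corollary \ref{cor:fpras}, Theorem \ref{thm:paths} and Theorem \ref{thm:median}.

\begin{theorem}\label{thm:main}
In the single cut-and-join model, the following statements hold.
\begin{enumerate}
\item[$(1)$] There is a randomized algorithm which, given genomes $\gamma,\delta$ with $n$ genes and $\varepsilon\in(0,1)$, runs in time polynomial in $n$ and $1/\varepsilon$ and returns $H(\gamma,\delta)$ up to a factor $1\pm\varepsilon$ with probability at least $3/4$. A sorting scenario whose law is within total variation distance $\varepsilon$ of uniform can be generated in time polynomial in $n$ and $\log(1/\varepsilon)$.
\item[$(2)$] Computing $H(\gamma,\delta)$ is $\#\mathsf P$-complete under polynomial-time Turing reductions, even if all components are paths.
\item[$(3)$] Finding a genome which minimizes the sum of the distances to three given genomes is $\mathsf{NP}$-hard.
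\end{enumerate}
\end{theorem}

Statement $(1)$ is the main result. It imposes no restriction on the number or the shape of the components. The degree of the polynomial bounding the running time is large, and we have not tried to reduce it.

The proof of $(1)$ goes as follows. A scenario is a factorization of $\delta\gamma$ whose partial products are all inverted by $\gamma$. Factorizations of this kind also describe real ramified covers \cite{gpmr-2016}. As for covers, we split a factorization into transitive blocks and count each block through its cut and join steps. The multiplicities so obtained show that merging two large blocks is exponentially unfavourable. This reduces $H(\gamma,\delta)$, up to a factor $2$, to one coefficient of an explicit power series in $D=O(\log n)$ variables.

Extracting this coefficient directly takes time $n^{O(\log n)}$. We estimate it instead by a maximum entropy Gaussian formula of the kind introduced by Barvinok and Hartigan \cite{bh-2010}. Some types of components may occur only a few times, so a local central limit theorem is not available. Theorem \ref{thm:ball} replaces it, at the cost of a factor $C^D=n^{O(1)}$. By a theorem of Sinclair and Jerrum \cite{sj-1989}, an estimate within a polynomial factor is enough for an FPRAS.

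\subsection{Organization of the paper}
Section \ref{sec:blocks} expresses $H(\gamma,\delta)$ as a sum over set partitions and bounds the multiplicities of the blocks. Section \ref{sec:ball} contains the small ball estimate and can be read independently. The approximation scheme is obtained in Section \ref{sec:approx}, and the two hardness results in Section \ref{sec:hard}. Unless stated otherwise, $c$, $C$ and the constants implied by $O(\cdot)$ are positive and absolute.

\section{Sorting scenarios via transitive factorizations}\label{sec:blocks}

In this section, we recall the sorting operations and decompose a scenario into transitive blocks. Then we prove the two inequalities between block multiplicities on which the approximation scheme depends.

\subsection{Preliminary on the single cut-and-join model}
Two genomes $\gamma,\gamma'$ differ by a cut or a join exactly when $\gamma'\gamma$ is a transposition, and by a cut-join exactly when $\gamma'\gamma$ is a $3$-cycle. A scenario $\gamma=\gamma_0,\gamma_1,\ldots,\gamma_r=\delta$ is thus a factorization of $\delta\gamma$ into transpositions and $3$-cycles whose partial products $\gamma_i\gamma$ are inverted by $\gamma$.

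The components of $(\gamma,\delta)$ are the orbits of the group $\langle\gamma,\delta\rangle$. Apart from the common adjacencies of $\gamma$ and $\delta$, they have the following types:
\begin{itemize}
\item $\sN_k$, $k\geq0$: a path with $2k+1$ points;
\item $\sW_k$, $k\geq1$: a path with $2k$ points whose ends are telomeres of $\gamma$;
\item $\sM_k$, $k\geq1$: a path with $2k$ points whose ends are telomeres of $\delta$;
\item $\sC_k$, $k\geq2$: a cycle with $2k$ points, called a \emph{crown}.
\end{itemize}
The index $k$ is the \emph{size} $s(\kappa)$ of the component $\kappa$. In terms of the permutation $\delta\gamma$, these are an odd cycle, an even cycle with two fixed points of $\gamma$, an even cycle with none, and a pair of cycles exchanged by $\gamma$ (cf.\ \cite[Lemma 3.12]{gpmr-2016}).

\begin{lemma}[{\cite{bms-2010}, \cite[Observation 2.7]{bailey-2024}}]\label{lem:ops}
The distance $d(\gamma,\delta)$ is the sum of the sizes of the paths and crowns plus the number of crowns. Equivalently,
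\begin{equation}\label{eq:distance}
d(\gamma,\delta)=n-\tfrac12\#\{\text{paths of type }\sN\}-\#\{\text{common adjacencies}\}+\#\{\text{crowns}\}.
\end{equation}
The operations on $\gamma$ which decrease the distance are those of Table \ref{tab:ops}.
\end{lemma}

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|c|}
\hline
operation & effect & number of ways\\
\hline
slide & $\sN_k\to\sN_{k-1}$, $k\geq1$ & $1$\\
slide & $\sW_k\to\sW_{k-1}$, $k\geq2$ & $2$\\
join & $\sW_1\to\emptyset$ & $1$\\
cut & $\sM_l\to\sN_i+\sN_{l-1-i}$ & $1$ for each $0\leq i<l$\\
cut & $\sC_k\to\sW_k$ & $k$\\
absorption & $\sN_k+\sC_l\to\sN_{k+l}$ & $2l$\\
absorption & $\sW_k+\sC_l\to\sW_{k+l}$ & $4l$\\
merge & $\sW_k+\sM_l\to\sN_{k+i}+\sN_{l-1-i}$ & $4$ for each $0\leq i<l$\\
\hline
\end{tabular}
\medskip
\caption{The sorting operations. Newly created common adjacencies are not shown.}
\label{tab:ops}
\end{table}

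Slides, absorptions and merges are cut-joins. The last column is a direct count. For instance, an absorption or a merge is given by a telomere of $\gamma$ in the first component and by the point of the second component which is joined to it. No sorting operation touches a common adjacency, so from now on ``component'' means path or crown.

\subsection{Multiplicities of blocks}
A \emph{block} is a nonempty set $B$ of components. We write $s(B)$ for its total size, and $d(B)$ for $s(B)$ plus its number of crowns. Restrict $\gamma$ and $\delta$ to the points of $B$, and let $a(B)$ be the number of sorting scenarios of the restricted pair whose genomes generate a transitive group. We put
\[
w(B)=\frac{a(B)}{d(B)!},\qquad u(B)=\frac{w(B)}{\prod_{\kappa\in B}w(\{\kappa\})}.
\]
These numbers depend only on the types of the components, so they make sense for any list of types. We call $u(B)$ the \emph{multiplicity} of $B$. A block with one component has multiplicity $1$.

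\begin{lemma}[{cf.\ \cite[Lemma A.4]{bailey-2024}}]\label{lem:partition}
We have
\[
H(\gamma,\delta)=d(\gamma,\delta)!\,\prod_\kappa w(\{\kappa\})\cdot Z,
\qquad Z=\sum_\pi\prod_{B\in\pi}u(B),
\]
where $\kappa$ runs over the components and $\pi$ over the partitions of the set of components.
\end{lemma}

\begin{proof}
The orbits of the group generated by the genomes of a sorting scenario define a partition $\pi$. Each operation is supported in one orbit. Since the distance is additive, the scenario restricts to a transitive sorting scenario on each $B\in\pi$. Conversely, such scenarios can be shuffled in $d(\gamma,\delta)!/\prod_Bd(B)!$ ways.
\end{proof}

Follow the orbits of $\langle\delta,\gamma_0,\ldots,\gamma_i\rangle$ as $i$ grows. By Table \ref{tab:ops}, two orbits unite only when a path absorbs an untouched crown, or when a path of type $\sW$ merges with an untouched path of type $\sM$. After a merge or a cut of $\sM$, the orbit contains only paths of type $\sN$. Hence $a(B)=0$ unless the list of paths in $B$ is
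\[
\emptyset,\quad(\sN),\quad(\sW),\quad(\sM)\quad\text{or}\quad(\sW,\sM),
\]
as observed in \cite[Section 3]{bailey-fpt}. We call these blocks \emph{admissible}. For an admissible block containing a path of type $\sN$ or $\sW$, the same observation shows that a sorting scenario is transitive if and only if it contains no cut.

\begin{lemma}\label{lem:blocks}
Let $B$ be an admissible block whose set of crowns $\cC$ has sizes $c_1,\ldots,c_m$. Put $s=s(B)$, $d=s+m$ and $\Pi=\prod_i4c_i$. Then
\begin{align}
a(\sN_k,\cC)&=(k+1)\frac{d!}{(s+1)!}\,2^{-m}\Pi,\label{eq:N}\\
a(\sW_k,\cC)=a(\sM_k,\cC)&=k\frac{(d-1)!}{s!}\,2^{s-1}\Pi,\label{eq:W}\\
a(\cC)&=s\frac{(d-2)!}{s!}\,2^{s-3}\Pi,\label{eq:C}\\
a(\sW_{k+l-1},\cC)\leq a(\sW_k,\sM_l,\cC)&\leq(k+l+1)\frac{d!}{(s+1)!}\,s\,2^{s+1}\Pi.\label{eq:WM}
\end{align}
\end{lemma}

\begin{proof}
In a scenario without cuts, the total size of the current paths performs a walk with $m$ labelled up-steps $c_1,\ldots,c_m$ and $s$ unit down-steps. Suppose that the walk starts at height $k$. By the cycle lemma \cite{raney-1960}, for $k\geq1$ there are $k(d-1)!/s!$ such walks which reach $0$ only at the end. Appending one down-step, we see that for $k\geq0$ there are $(k+1)d!/(s+1)!$ walks which stay nonnegative. Multiplying by the numbers in Table \ref{tab:ops} gives \eqref{eq:N} and the formula for $a(\sW_k,\cC)$.

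Reversing a scenario exchanges $\gamma$ and $\delta$ and preserves transitivity. It exchanges the two kinds of even cycles of $\delta\gamma$ (cf.\ \cite[Section 2.4]{dh-2022}), that is, the types $\sW_k$ and $\sM_k$. This completes \eqref{eq:W}. A scenario for $\cC$ starts by cutting some crown $\kappa_i$, so $a(\cC)=\sum_ic_i\,a(\sW_{c_i},\cC\setminus\{\kappa_i\})$. This gives \eqref{eq:C}.

A transitive scenario for $(\sW_k,\sM_l,\cC)$ gives a nonnegative walk starting at $k+l$. We record this walk and the down-step which is the merge ($s$ choices). We also record which of the four ways of merging is used, the telomere used in each slide ($2^{s-1}$ choices), and the way in which each crown is absorbed ($\Pi$ choices). The index $i$ of the merge is determined by these data, because the later steps must reduce the path $\sN_{l-1-i}$ to $\sN_0$. Hence the data determine the scenario, which proves the upper bound in \eqref{eq:WM}.

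We prove the lower bound by induction on $d$. If $k\geq2$, the scenarios which start with a slide or an absorption give
\[
a(\sW_k,\sM_l,\cC)\geq2a(\sW_{k-1},\sM_l,\cC)+\sum_i4c_i\,a(\sW_{k+c_i},\sM_l,\cC\setminus\{\kappa_i\}).
\]
The numbers $a(\sW_{k+l-1},\cC)$ satisfy the corresponding relation with equality, so the induction hypothesis applies. If $k=1$, by \eqref{eq:W} it suffices to show $a(\sW_1,\sM_l,\cC)\geq a(\sM_l,\cC)$. A scenario for $(\sM_l,\cC)$ starts with a cut. We imitate the cut $\sM_l\to\sN_i+\sN_{l-1-i}$ by a merge $\sW_1+\sM_l\to\sN_{i+1}+\sN_{l-1-i}$ followed by a slide. We imitate the $c_i$ cuts of $\kappa_i$ by $c_i$ different absorptions of $\kappa_i$ into $\sW_1$, each followed by a slide. Copying the remaining operations gives an injection on transitive scenarios.
\end{proof}

For a block with two paths and no crown we also need an exact formula.

\begin{lemma}\label{lem:pair}
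Let $g(i,j)=\binom{i+j}{i}2^{-i-j}$ and $G(k,l)=\sum_{0\leq i<k}\sum_{0\leq j<l}g(i,j)$. Then
\[
u(\sW_k,\sM_l)=4G(k,l)\Big/\binom{k+l}{k}.
\]
\end{lemma}

\begin{proof}
Write $a_{k,l}=a(\sW_k,\sM_l)$ and $a_{0,l}=0$. After a merge, the slides on the two paths can be shuffled freely. Distinguishing the first operation, we get
\[
a_{k,l}=2a_{k-1,l}+4\sum_{j<l}\binom{k+l-1}{j}.
\]
The probability that a fair coin shows its $k$-th head before its $l$-th tail equals both $2^{1-k-l}\sum_{j<l}\binom{k+l-1}{j}$ and $\frac12\sum_{j<l}g(k-1,j)$. Hence $a_{k,l}=2^{k+l}G(k,l)$ by induction on $k$. Finally, $a(\sW_k)a(\sM_l)=2^{k+l-2}$.
\end{proof}

\begin{example}
Let $\gamma=(34)$ and $\delta=(12)$ act on four points. The components are $\sW_1$ and $\sM_1$, and $u(\sW_1,\sM_1)=2$. Thus $Z=3$ and $H(\gamma,\delta)=6$. The intermediate genome is one of $(13),(14),(23),(24)$ in the transitive scenarios, and it is the identity or $(12)(34)$ in the other two.
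\end{example}

\subsection{Splitting a block}
We put $\|B\|=\infty$ if $B$ contains a path of type $\sN$, and $\|B\|=s(B)$ otherwise.

\begin{proposition}\label{prop:split}
There is an absolute constant $K\geq1$ with the following properties.
\begin{enumerate}
\item[$(1)$] If $B'$ and $B''$ are disjoint blocks, then
\[
u(B'\cup B'')\leq K\,2^{-\min(\|B'\|,\|B''\|)}\,u(B')u(B'').
\]
\item[$(2)$] If $B'$ is a block and $\kappa\notin B'$ is not of type $\sN$, then $u(B'\cup\{\kappa\})\leq Ku(B')/s(\kappa)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $(2)$ we put $B''=\{\kappa\}$. We may assume that $B=B'\cup B''$ is admissible, and then so are $B'$ and $B''$. We have to bound
\[
\varrho=\frac{u(B)}{u(B')u(B'')}=\frac{w(B)}{w(B')w(B'')}.
\]
For an admissible block with no path of type $\sN$, let $e$ be one plus the total size of its paths, and put $w_0=e\,2^s\Pi/(s+1)!$. Crowns have size at least $2$, so $d\leq3s/2$. Lemma \ref{lem:blocks} then gives
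\begin{equation}\label{eq:w0}
\frac{w_0}{27}\leq w\leq2s\,w_0,\qquad\text{and } w\leq w_0\text{ if the block has at most one path.}
\end{equation}
Indeed, $w/w_0$ equals $\frac{k(s+1)}{2(k+1)d}$ in \eqref{eq:W} and $\frac{s(s+1)}{8d(d-1)}$ in \eqref{eq:C}. In \eqref{eq:WM} it lies between $\frac{(k+l-1)s(s+1)}{4(k+l+1)d(d-1)}$ and $2s$. Below, $s$, $s'$, $s''$ denote the sizes of $B$, $B'$, $B''$.

{\bf Case 1:} $B$ contains a path of type $\sN$, say in $B'$. Then $B''$ consists of crowns. By \eqref{eq:N} and \eqref{eq:w0},
\[
\varrho\leq27\cdot2^{-s''}\frac{(s'+1)!\,(s''+1)!}{(s+1)!}\leq27\cdot2^{-s''},
\]
which implies both statements.

{\bf Case 2:} $B$ contains no path of type $\sN$. Put $t=\min(s',s'')$, so that $s\geq2t$. Since $e(B)\leq e(B')e(B'')$, we have
\[
\frac{w_0(B)}{w_0(B')w_0(B'')}\leq\frac{t+1}{\binom{s+1}{t}},
\qquad\text{and hence}\qquad
\varrho\leq\frac{Cs(t+1)}{\binom{s+1}{t}}\leq\frac{Ct(t+1)}{\binom{s}{t-1}}.
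\]
As $\binom{s}{t-1}\geq\binom{2t}{t-1}\geq4^t/(4t+2)$, statement $(1)$ follows, and so does $(2)$ when $s(\kappa)=1$. If $t\geq2$, then $\binom{s}{t-1}\geq\frac{s}{t-1}\binom{2t-1}{t-2}$. This gives $\varrho=O(1/s)$ and proves $(2)$. It remains to prove $(2)$ when $B'$ is a single path of size $1$. If $\kappa$ is a crown, the last part of \eqref{eq:w0} gives $\varrho=O(1/s)$. If $\kappa$ is a path, Lemma \ref{lem:pair} gives $\varrho\leq8/s$.
\end{proof}

\section{Lower bounds of small ball probabilities}\label{sec:ball}

In this section, we estimate the probability that a sum of independent vectors is close to its mean. We denote the Euclidean norm by $|\cdot|$. A random vector in $\R^D$ is called \emph{short} if it takes finitely many values and any two of them are at $\ell^1$-distance at most $1$.

\begin{theorem}\label{thm:ball}
Let $S$ be a finite sum of independent short vectors in $\R^D$. Let $\Sigma=\Cov S$ and $V=\det(I+\Sigma)^{1/2}$. Then
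\begin{enumerate}
\item[$(1)$] $\Pb(|S-z|\leq\lambda\sqrt D)\leq(C\lambda)^D/V$ for all $z\in\R^D$ and $\lambda\geq1$;
\item[$(2)$] $\Pb(|S-\E S|\leq8\sqrt D)\geq C^{-D}/V$.
\end{enumerate}
\end{theorem}

The upper bound is a standard application of Esseen's method \cite{esseen-1966}, and the point of the theorem is the lower bound. Estimates with a loss $C^D$ are familiar for log-concave densities, where Barvinok and Rudelson \cite{br-2024} used them to approximate volumes of polyhedra. Here no log-concavity is assumed.

\subsection{The upper bound and the symmetric case}
We write $\hat f(x)=\int f(\theta)e^{i\theta\cdot x}\,d\theta$. Let $f(\theta)=\cos\pi\theta$ for $|\theta|\leq\frac12$, and $f(\theta)=0$ for other real $\theta$. Then
\[
\hat f(x)=\frac{2\pi\cos(x/2)}{\pi^2-x^2}.
\]
On $\R^D$ we put $\psi(\theta)=\prod_j(f*f)(\theta_j)$, so that $\hat\psi(x)=\prod_j\hat f(x_j)^2$. The function $\psi$ is supported in the cube $Q=[-1,1]^D$. Both $\psi$ and $\hat\psi$ take values in $[0,1]$, and both are at least $c^D$ on $\frac12Q$.

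\begin{proof}[Proof of Theorem $\ref{thm:ball}(1)$]
Let $X$ be a summand, $X'$ an independent copy of it, and $\theta\in Q$. Then $|\theta\cdot(X-X')|\leq1$. Since $\cos y\leq1-y^2/3$ on $[-1,1]$, we get
\[
|\E e^{i\theta\cdot X}|^2=\E\cos(\theta\cdot(X-X'))\leq\exp\bigl(-\tfrac23\Var(\theta\cdot X)\bigr).
\]
Therefore
\[
c^D\,\Pb(S-z\in\tfrac12Q)\leq\E\hat\psi(S-z)\leq\int_Qe^{-\theta^\top\Sigma\theta/3}d\theta
\leq e^{D/3}\int_{\R^D}e^{-\theta^\top(I+\Sigma)\theta/3}d\theta\leq\frac{C^D}{V}.
\]
By comparing volumes, a ball of radius $\lambda\sqrt D$ is covered by at most $(C\lambda)^D$ translates of $\frac12Q$. The statement follows.
\end{proof}

The next lemma uses a test function of the type employed by Yudin for packing problems, see \cite{ce-2003,yudin-1989}.

\begin{lemma}\label{lem:sym}
Let $d_1,\ldots,d_N\in\R^D$ have $\ell^1$-norm at most $1$, and put $\Gamma=\sum_id_id_i^\top$. If the $\varepsilon_i$ are independent uniform signs, then
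\[
\Pb\Bigl(\Bigl|\sum_i\varepsilon_id_i\Bigr|\leq4\sqrt D\Bigr)\geq C^{-D}\det(I+\Gamma)^{-1/2}.
\]
\end{lemma}

\begin{proof}
The function $(\pi^2-x^2)\hat f(x)^2=2\pi\cos(x/2)\hat f(x)$ is the Fourier transform of $\pi f(\theta-\frac12)+\pi f(\theta+\frac12)$, which is nonnegative and supported in $[-1,1]$. Hence
\[
(1+\pi^2D-|x|^2)\hat\psi(x)=\hat\psi(x)+\sum_j(\pi^2-x_j^2)\hat\psi(x)=\hat\varphi(x)
\]
for a function $\varphi\geq\psi$ supported in $Q$. We have $\hat\varphi\leq16D$ everywhere, and $\hat\varphi(x)\leq0$ for $|x|>4\sqrt D$. Since $\cos y\geq e^{-y^2}$ on $[-1,1]$, the probability in question, multiplied by $16D$, is at least
\[
\E\hat\varphi\Bigl(\sum_i\varepsilon_id_i\Bigr)=\int_Q\varphi(\theta)\prod_i\cos(\theta\cdot d_i)\,d\theta
\geq c^D\int_{\frac12Q}e^{-\theta^\top(I+\Gamma)\theta}d\theta.
\]
The last integral equals $\pi^{D/2}\det(I+\Gamma)^{-1/2}\,\Pb(\xi\in\frac12Q)$, where $\xi$ is a centred Gaussian vector with covariance at most $I$. By Anderson's inequality \cite{anderson-1955}, $\Pb(\xi\in\frac12Q)$ is at least the standard Gaussian measure of $\frac12Q$, and this is at least $c^D$.
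\end{proof}

\subsection{The general case}
Without symmetry the characteristic function is no longer positive on $Q$. We show instead that if the lower bound failed for $S$, it would fail exponentially for the sum of many copies of $S$. This is ruled out by the law of large numbers.

\begin{proof}[Proof of Theorem $\ref{thm:ball}(2)$]
We may assume $\E S=0$. Let $S_k$ be the sum of $k$ independent copies of $S$, and put
\[
p_k=\Pb\bigl(|S_k|\leq4(k+1)\sqrt D\bigr).
\]
We have to bound $p_1$. Fix $k$ with $p_{2k}>0$. Write $S_k=\sum_iY_i$ as a sum of independent short vectors, and let $S_k'=\sum_iY_i'$ be an independent copy. The event
\[
\cE=\bigl\{|S_k+S_k'|\leq4(2k+1)\sqrt D\bigr\}
\]
has probability $p_{2k}$. By the triangle inequality,
\begin{equation}\label{eq:double}
p_k^2\geq\Pb\bigl(\cE\text{ and }|S_k-S_k'|\leq4\sqrt D\bigr).
\end{equation}
We put
\[
d_i=Y_i-Y_i',\qquad\Gamma=\sum_id_id_i^\top,\qquad t_i=d_i^\top(I+k\Sigma)^{-1}d_i,\qquad T=\sum_it_i.
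\]
The unordered pairs $\{Y_i,Y_i'\}$ determine $\cE$, $\Gamma$ and $T$. Given these pairs, the signs of the $d_i$ are independent and uniform. The matrix $(I+k\Sigma)^{-1}(I+\Gamma)$ has positive eigenvalues and trace at most $D+T$. The inequality of arithmetic and geometric means gives
\[
\det(I+\Gamma)\leq\det(I+k\Sigma)(1+T/D)^D\leq k^DV^2(1+T/D)^D.
\]
From \eqref{eq:double}, Lemma \ref{lem:sym} and Jensen's inequality, we obtain
\begin{equation}\label{eq:double2}
p_k^2\geq p_{2k}\,C^{-D}k^{-D/2}V^{-1}\bigl(1+\E[T\mid\cE]/D\bigr)^{-D/2}.
\end{equation}

Next we bound $\E[T\mid\cE]$. The $t_i$ are independent and lie in $[0,1]$, and $\E T=2\tr((I+k\Sigma)^{-1}k\Sigma)\leq2D$. Hence $\E e^T\leq e^{(e-1)\E T}\leq e^{4D}$. Consider the probability measure with density $e^T/\E e^T$. Under it the pairs $(Y_i,Y_i')$ are still independent, and the new law of each pair has density at least $1/e$ with respect to the old one. Thus $(S_k+S_k')/2$ is a sum of independent short vectors whose new covariance is at least $k\Sigma/(2e)\geq\Sigma/6$. Part $(1)$ gives an absolute constant $C_1$ such that
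\[
\E[e^T\mathbf 1_{\cE}]\leq(2C_1k)^D/V.
\]
Whenever $p_k>0$, define $y_k$ by $p_k=(C_1k)^De^{-Dy_k}/V$. Then
\[
0\leq\E[T\mid\cE]\leq\log\E[e^T\mid\cE]\leq Dy_{2k}.
\]
We substitute this into \eqref{eq:double2} and take logarithms. It follows that $p_k>0$ and
\begin{equation}\label{eq:y}
2y_k\leq y_{2k}+\tfrac12\log(1+y_{2k})+\tfrac32\log k+C_2,
\end{equation}
where $C_2$ is absolute.

Since $\sqrt2<2$, there is an absolute constant $A>0$ such that, for every $k\geq1$, the inequalities \eqref{eq:y} and $y_{2k}\leq A\sqrt{2k}$ imply $y_k\leq A\sqrt k$. By the law of large numbers, $p_k\to1$. So $y_k-\log k$ converges, and $y_k\leq A\sqrt k$ for all $k$ beyond a threshold depending on $S$. Descending through the powers of $2$, we conclude that $y_1\leq A$. This is the required bound.
\end{proof}

\begin{remark}\label{rem:poisson}
Theorem \ref{thm:ball} remains true if $S$ also has finitely many independent summands $\xi b$, where $\xi$ is a Poisson variable and $b$ is a fixed vector of $\ell^1$-norm at most $1$. Indeed, replace each $\xi$ by a binomial variable with the same mean, and let the number of trials tend to infinity. The laws and the covariances converge. Statement $(2)$ passes to the limit because the ball is closed. For $(1)$, use the open ball of twice the radius.
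\end{remark}

\section{Approximation of the number of sorting scenarios}\label{sec:approx}

In this section, we estimate the sum $Z$ of Lemma \ref{lem:partition} within a polynomial factor and deduce Theorem \ref{thm:main}$(1)$. We assume that $n$ exceeds a suitable absolute constant, since smaller instances can be solved by exhaustive search.

\subsection{Tame blocks}
We put
\[
L=\lceil3\log_2n\rceil,\qquad\ell=\lceil23\log_2L\rceil\leq L.
\]
A component $\kappa$ is \emph{large} if $\|\{\kappa\}\|>L$, and \emph{small} otherwise. In particular, all paths of type $\sN$ are large. Let $J$ be the set of types of the small components of $(\gamma,\delta)$. For $j\in J$, let $s_j$ be the size and $v_j\geq1$ the number of components of type $j$. At most three types in $J$ have the same size. Hence $|J|\leq3L$ and
\begin{equation}\label{eq:logs}
\sum_{j\in J}\log(L/s_j)=O(L),\qquad\sum_{j\in J}\log^2(L/s_j)=O(L).
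\end{equation}
A type $j\in J$, or a component of this type, is called \emph{rare} if $v_j<L^{10}$, and \emph{abundant} otherwise.

\begin{definition}
A block is \emph{tame} if it satisfies the following conditions:
\begin{enumerate}
\item[$(1)$] it contains at most one large component;
\item[$(2)$] its small components have total size at most $3L$;
\item[$(3)$] the sum of $\min(s(\kappa),\ell)$ over its rare components $\kappa$ is at most $3\ell$.
\end{enumerate}
\end{definition}

A single component is tame, and a sub-block of a tame block is tame. Let $Z^\circ$ be the contribution to $Z$ of the partitions into tame blocks. Note that $Z^\circ\geq1$.

\begin{lemma}\label{lem:tame}
We have $Z/2\leq Z^\circ\leq Z$.
\end{lemma}

\begin{proof}
A block which violates $(1)$ or $(2)$ splits into $B'$ and $B''$ with $\|B'\|,\|B''\|\geq L$. For $(1)$ we separate two large components. For $(2)$ we put small components into $B'$ until their total size reaches $L$. In each partition having such a block, choose one and split it. There are at most $2n$ components, so any partition arises in this way at most $4n^2$ times. By Proposition \ref{prop:split}$(1)$, the partitions we started from contribute at most $4n^2K2^{-L}Z\leq Z/4$.

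In the same way, a block which violates $(3)$ splits into two blocks of size at least $\ell$, each containing a rare component. There are at most $3L^{11}$ rare components, so now any partition arises at most $9L^{22}$ times. The contribution is at most $9L^{22}K2^{-\ell}Z\leq Z/4$.
\end{proof}

If $J=\emptyset$, then $Z^\circ=1$, so we assume $J\neq\emptyset$. The \emph{shape} of a block is the vector $b\in\Z_{\geq0}^J$ which counts its small components by type. Let $u(b)$ be the multiplicity of a block of shape $b\neq0$ without a large component. Let $u(\kappa,b)$ be that of a block of shape $b$ whose only large component is $\kappa$. We allow $b_j>v_j$, and we set these numbers equal to zero if the block is not tame. With multi-index notation, put
\[
F_0(x)=\sum_{b\neq0}u(b)\frac{x^b}{b!},\qquad
F_\kappa(x)=\sum_bu(\kappa,b)\frac{x^b}{b!},\qquad
F=e^{F_0}\prod_{\kappa\text{ large}}F_\kappa.
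\]
By the exponential formula, $Z^\circ=v!\,[x^v]F$. We interpret this coefficient as a probability in the usual way (cf.\ \cite{at-1994}).

\begin{construction}\label{con:random}
Fix $x\in\R_{>0}^J$. A random \emph{configuration} $\omega$ is a collection of tame blocks, with unlabelled small components, which is obtained by the following independent choices:
\begin{itemize}
\item each large component $\kappa$ lies in one block, whose shape is $b$ with probability $u(\kappa,b)x^b/(b!\,F_\kappa(x))$;
\item for each $b\neq0$, the number of blocks of shape $b$ without a large component is Poisson with mean $u(b)x^b/b!$.
\end{itemize}
We only consider configurations of positive probability. Let $S=(S_j)_{j\in J}$ be the sum of the shapes of all the blocks.
\end{construction}

By construction,
\begin{equation}\label{eq:ZP}
Z^\circ=v!\,F(x)\,x^{-v}\,\Pb(S=v).
\end{equation}

\subsection{Inserting and deleting a component}
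For a block $B$ of a configuration, let $B+j$ be obtained by inserting a component of type $j$. Put $r_j(B)=u(B+j)/u(B)$ if $B+j$ is tame, and $r_j(B)=0$ otherwise. By Proposition \ref{prop:split}$(2)$,
\begin{equation}\label{eq:r}
0\leq r_j(B)\leq K/s_j.
\end{equation}
We put $R_j(\omega)=1+\sum_{B\in\omega}r_j(B)$, and denote by $Y_j(\omega)$ the number of blocks which consist of a single component of type $j$.

For a set $\cA$ of configurations, let $\cA^+$ be the set of configurations obtained from those in $\cA$ by inserting a component of type $j$, either into a block or as a new block. Let $\cA^-$ be the set obtained by deleting a component of type $j$.

\begin{lemma}\label{lem:move}
We have $x_j\E R_j=\E S_j$, and
\[
\E[S_j\mathbf 1_{\cA^+}]\geq x_j\E[R_j\mathbf 1_{\cA}],\qquad
x_j\E[R_j\mathbf 1_{\cA^-}]\geq\E[S_j\mathbf 1_{\cA}].
\]
These three relations also hold with $R_j$ and $S_j$ replaced by $1$ and $Y_j$, respectively.
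\end{lemma}

\begin{proof}
Suppose that $\omega'$ is obtained from $\omega$ by an insertion. Let $\iota(\omega,\omega')$ be the sum of $r_j(B)$ over the blocks $B$ of $\omega$ for which the insertion gives $\omega'$. If the insertion creates a new block, put $\iota(\omega,\omega')=1$. Let $\iota'(\omega,\omega')$ be the number of components of type $j$ in $\omega'$ whose deletion gives $\omega$. We claim that
\begin{equation}\label{eq:balance}
x_j\,\Pb(\omega)\,\iota(\omega,\omega')=\Pb(\omega')\,\iota'(\omega,\omega').
\end{equation}
Suppose that the component is inserted into a block $B$ of shape $b$, and put $r=r_j(B)$. If $B$ has a large component, then $\iota=r$, $\iota'=b_j+1$ and $\Pb(\omega')/\Pb(\omega)=x_jr/(b_j+1)$. Otherwise, let $\nu$ be the number of copies of $B$ in $\omega$, and $\nu'$ the number of copies of $B+j$ in $\omega'$. Then $\iota=\nu r$, $\iota'=\nu'(b_j+1)$ and $\Pb(\omega')/\Pb(\omega)=\nu x_jr/(\nu'(b_j+1))$. For a new block we have $\iota'=Y_j(\omega')$ and $\Pb(\omega')/\Pb(\omega)=x_j/Y_j(\omega')$. This proves \eqref{eq:balance}.

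We have $\sum_{\omega'}\iota(\omega,\omega')=R_j(\omega)$ and $\sum_\omega\iota'(\omega,\omega')=S_j(\omega')$. The three relations follow by summing \eqref{eq:balance} over all pairs, over the pairs with $\omega\in\cA$, and over the pairs with $\omega'\in\cA$. For the last statement, we sum only over the insertions which create a new block.
\end{proof}

\subsection{The Gaussian estimate}
Theorem \ref{thm:ball} brings $S$ close to $v$, and Lemma \ref{lem:move} allows us to correct the remaining error. To control the cost of the correction, we apply Theorem \ref{thm:ball} to $S$ and to the variables $R_j$ or $Y_j$ simultaneously.

\begin{proposition}\label{prop:gauss}
Suppose that $|\E S_j-v_j|\leq\frac12$ for all $j\in J$, and let $V=\det(I+\Cov S)^{1/2}$. Then
\[
e^{-O(L)}\leq V\cdot\Pb(S=v)\leq e^{O(L)}.
\]
\end{proposition}

\begin{proof}
We put $\beta_j=3L/s_j$ if $j$ is abundant, and $\beta_j=3\ell/\min(s_j,\ell)$ if $j$ is rare. Then $3\leq\beta_j\leq3L/s_j$, so $\prod_j\beta_j=e^{O(L)}$ by \eqref{eq:logs}. The shape $b$ of a tame block satisfies
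\begin{equation}\label{eq:beta}
\sum_jb_j/\beta_j\leq2.
\end{equation}
Let $\Lambda$ be the diagonal matrix with entries $4\beta_j$. By \eqref{eq:beta} and Remark \ref{rem:poisson}, Theorem \ref{thm:ball} applies to $\Lambda^{-1}S$. Moreover,
\[
\det(I+\Cov(\Lambda^{-1}S))=\det(\Lambda^2+\Cov S)/\det\Lambda^2\geq e^{-O(L)}V^2.
\]
The upper bound follows from Theorem \ref{thm:ball}$(1)$. We prove the lower bound in three steps.

{\bf Step 1:} a set of configurations with $S$ close to $v$.

Put $T_j=Y_j$ if $j$ is abundant and $x_j>\sqrt{v_j}$, and put $T_j=R_j$ otherwise. Let $\tau_j=\E T_j$. By Lemma \ref{lem:move}, $\tau_j=x_j$ in the first case and $\tau_j=\E S_j/x_j$ in the second. We always have $\tau_j\geq1$, and
\begin{equation}\label{eq:tau}
\tau_j\geq\tfrac12\sqrt{v_j}\geq\tfrac12L^5\qquad\text{if $j$ is abundant.}
\end{equation}
Each block contributes a number in $[0,K]$ to $T_j$, so $\Var T_j\leq K\tau_j$. We put $\rho_j=\sqrt{\tau_j}+L/s_j$ and
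\[
\Xi=\frac1{6K+6}\Bigl(\frac{S_j}{\beta_j},\frac{T_j}{\rho_j}\Bigr)_{j\in J}\in\R^{2|J|}.
\]
By \eqref{eq:r}, one block contributes at most $|J|K/L+1\leq3K+1$ to $\sum_jT_j/\rho_j$. Together with \eqref{eq:beta}, this shows that its contribution to $\Xi$ has $\ell^1$-norm at most $\frac12$. Hence Theorem \ref{thm:ball} applies to $\Xi$.

The determinant $\det(I+\Cov S)$ is the sum of the principal minors of $\Cov S$, so it does not increase when the coordinates of $S$ are scaled down. The Hadamard--Fischer inequality then gives $\det(I+\Cov\Xi)\leq V^2(1+K)^{|J|}$. Put
\[
z_j=S_j-v_j,\qquad k_j=\lceil|T_j-\tau_j|/\rho_j\rceil.
\]
By Theorem \ref{thm:ball}$(2)$, with probability at least $e^{-O(L)}/V$ we have
\begin{equation}\label{eq:near}
\sum_j(z_j/\beta_j)^2+\sum_jk_j^2=O(L).
\end{equation}
Under \eqref{eq:near}, the integer vector $(\lfloor z_j/\beta_j\rfloor,k_j)_{j\in J}$ has at most $6L$ coordinates and $\ell^1$-norm $O(L)$, so it takes $e^{O(L)}$ values. Each of them leaves at most $\prod_j(\beta_j+1)=e^{O(L)}$ possibilities for $z$. Therefore there is a set $\cA_0$ of configurations with $\Pb(\cA_0)\geq e^{-O(L)}/V$ on which $z$ and $k$ are constant and satisfy \eqref{eq:near}. From now on, $z$ and $k$ denote these constants.

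Starting from $\cA=\cA_0$, we correct the types one at a time. For the type $j$ we make $|z_j|$ \emph{moves}. A move replaces $\cA$ by $\cA^+$ if $z_j<0$, and by $\cA^-$ if $z_j>0$. At the end, $S=v$ on $\cA$. It remains to show that the moves decrease $\Pb(\cA)$ by a total factor of at most $e^{O(L)}$.

We have $S_j\leq v_j$ after an insertion and $S_j\geq v_j$ before a deletion. So Lemma \ref{lem:move} gives, when $T_j=R_j$,
\begin{equation}\label{eq:costR}
\frac{\Pb(\cA^+)}{\Pb(\cA)}\geq\frac{\E S_j}{v_j}\cdot\frac{\min_{\cA}T_j}{\tau_j},\qquad
\frac{\Pb(\cA^-)}{\Pb(\cA)}\geq\frac{v_j}{\E S_j}\cdot\frac{\tau_j}{\max_{\cA^-}T_j}
\end{equation}
for the two kinds of moves, and when $T_j=Y_j$,
\begin{equation}\label{eq:costY}
\frac{\Pb(\cA^+)}{\Pb(\cA)}\geq\frac{\tau_j}{\max_{\cA^+}T_j},\qquad
\frac{\Pb(\cA^-)}{\Pb(\cA)}\geq\frac{\min_{\cA}T_j}{\tau_j}.
\end{equation}
A move of any type affects one block of each configuration. It therefore changes $R_j$ by at most $K/s_j$ and $Y_j$ by at most $1$.

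{\bf Step 2:} the rare types, which we correct first.

Let $J_1$ be the set of rare types with $s_j\leq\ell$, and $J_2$ the set of the other rare types. We have $|J_1|\leq3\ell$, $\beta_j\leq3\ell$ on $J_1$, and $\beta_j=3$ on $J_2$. By \eqref{eq:near},
\begin{equation}\label{eq:rare}
\sum_{j\in J_1}|z_j|=O(\ell^2\sqrt L)=O(L/\log L),\qquad\sum_{j\in J_2}z_j^2=O(L).
\end{equation}
In particular, this step has $O(L)$ moves. Let $j$ be rare, and put $\mu_j=(k_j+2)L/s_j\geq2$. Every configuration which occurs in this step satisfies
\[
|R_j-\tau_j|\leq k_j\rho_j+O(L/s_j)\leq C\mu_j\sqrt{\tau_j}.
\]
It follows that $R_j/\tau_j\leq1+C\mu_j$. If $\tau_j\geq4C^2\mu_j^2$, then $R_j/\tau_j\geq\frac12$. Otherwise $R_j/\tau_j\geq(4C^2\mu_j^2)^{-1}$, because $R_j\geq1$. Since $\frac12\leq\E S_j/v_j\leq\frac32$, the bounds \eqref{eq:costR} show that a move of type $j$ decreases $\log\Pb(\cA)$ by at most $O(\log\mu_j)$.

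By \eqref{eq:logs} and \eqref{eq:near}, we have $\log\mu_j=O(\log L)$ and $\sum_j\log^2\mu_j=O(L)$. We use the first bound on $J_1$, and the second bound with the Cauchy--Schwarz inequality on $J_2$. In view of \eqref{eq:rare}, this gives
\[
\sum_{j\text{ rare}}|z_j|\log\mu_j=O(L).
\]
So this step costs a factor $e^{O(L)}$.

{\bf Step 3:} the abundant types.

Since $\beta_j\leq3L$, the bound \eqref{eq:near} shows that there are $O(L^2)$ moves altogether. Let $j$ be abundant. By \eqref{eq:tau}, every configuration which occurs satisfies
\[
|T_j-\tau_j|\leq O(\sqrt L)\,(\sqrt{\tau_j}+L)+O(L^2)=O(L^{-2})\,\tau_j.
\]
Also $\E S_j/v_j=1+O(L^{-10})$. By \eqref{eq:costR} and \eqref{eq:costY}, each move multiplies $\Pb(\cA)$ by at least $1-O(L^{-2})$. So this step costs only a constant factor, and the proof is complete.
\end{proof}

\subsection{The algorithm}

\begin{theorem}\label{thm:rough}
There is a deterministic polynomial-time algorithm which, given genomes $\gamma,\delta$ with $n$ genes, returns a number $\widetilde H$ with $n^{-C}H(\gamma,\delta)\leq\widetilde H\leq n^CH(\gamma,\delta)$.
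\end{theorem}

\begin{proof}
We first compute the polynomials $F_0$ and $F_\kappa$. The number of shapes with $\sum_js_jb_j\leq3L$ is at most $2^{3L}\prod_{s\geq1}(1-2^{-s})^{-3}=n^{O(1)}$. The multiplicity of an admissible tame block is given by Lemma \ref{lem:blocks}, unless the block has two paths. In that case we count the sorting scenarios without cuts by recursion on the first operation. A state of the recursion consists of the types of the two current paths and the set of remaining crowns. A tame block has at most $3L/2+1$ crowns, so there are $n^{O(1)}$ states.

Next we find $x$ with $|\E S_j-v_j|\leq\frac12$ for all $j$. We start at $x=(1,\ldots,1)$ and put $q=1+1/(18Ln)$. As long as some $\Delta=\E S_j-v_j$ has $|\Delta|>\frac12$, we divide $x_j$ by $q$ if $\Delta>0$ and multiply it by $q$ if $\Delta<0$. To bound the number of steps, consider
\[
\Phi(x)=\log F(x)-\sum_jv_j\log x_j\geq\log(Z^\circ/v!)\geq-n\log n.
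\]
By Proposition \ref{prop:split}$(2)$, the numbers $u(b)$ and $u(\kappa,b)$ are at most $K^{\sum_jb_j}$. So $F_0$ and $F_\kappa$ are at most $e^{K|J|}=n^{O(1)}$ at the starting point, and $\Phi\leq n^{O(1)}$ there.

The first two derivatives of $\Phi$ with respect to $\log x_j$ are $\E S_j-v_j$ and $\Var S_j$. Since $b_j\leq3L$ in every block, we have $\Var S_j\leq3L\,\E S_j$. A step has length $\eta=\log q\leq1/(18Ln)$, so $\E S_j$ at most doubles during the step. At the start of the step, $\E S_j\leq n+|\Delta|\leq3n|\Delta|$. By Taylor's formula, $\Phi$ decreases by at least
\[
\eta|\Delta|-9Ln|\Delta|\eta^2\geq\eta/4.
\]
Hence the procedure stops after $n^{O(1)}$ steps. Throughout, the $x_j$ are powers of $q$ with polynomially bounded exponents. So $\E S$ and $\Cov S$ have rational entries of polynomial bit length, and they can be computed exactly.

At the final point $x$, Lemma \ref{lem:partition}, Lemma \ref{lem:tame}, equation \eqref{eq:ZP} and Proposition \ref{prop:gauss} show that
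\[
d(\gamma,\delta)!\,\prod_\kappa w(\{\kappa\})\cdot\frac{v!\,F(x)\,x^{-v}}{\sqrt{\det(I+\Cov S)}}
\]
is within a factor $e^{O(L)}=n^{O(1)}$ of $H(\gamma,\delta)$. We have $F_0(x)\leq\sum_j\E S_j\leq2n$, so this number can be evaluated within a factor $2$ in polynomial time.
\end{proof}

We combine Theorem \ref{thm:rough} with the following result.

\begin{theorem}[{\cite[Section 4]{sj-1989}}]\label{thm:sj}
Suppose that the number of solutions of a self-reducible relation can be approximated in polynomial time within a factor polynomial in the input length. Then the relation has an FPRAS. It also has an almost uniform generator with tolerance $\varepsilon$ whose running time is polynomial in the input length and in $\log(1/\varepsilon)$.
\end{theorem}

\begin{corollary}\label{cor:fpras}
The number $H(\gamma,\delta)$ has an FPRAS, and sorting scenarios can be sampled within total variation distance $\varepsilon$ of uniform in time polynomial in $n$ and $\log(1/\varepsilon)$.
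\end{corollary}

\begin{proof}
Consider the instances $(\gamma,\delta,r)$ with $0\leq r\leq d(\gamma,\delta)$, encoded by strings whose length depends only on $n$. The solutions are the scenarios of length $r$ from $\gamma$ to $\delta$, each operation being written with a fixed number $O(\log n)$ of bits. The solutions which start with an operation $\gamma\to\gamma'$ correspond to the solutions of the instance $(\gamma',\delta,r-1)$. So the relation is self-reducible. The number of solutions is $0$ if $r<d(\gamma,\delta)$, which is tested by \eqref{eq:distance}, and it is $H(\gamma,\delta)$ otherwise. Theorems \ref{thm:rough} and \ref{thm:sj} now apply.
\end{proof}

\section{Hardness of exact counting and of the median problem}\label{sec:hard}

In this section, we prove statements $(2)$ and $(3)$ of Theorem \ref{thm:main}.

\subsection{Pairs of genomes whose components are paths}
If all components have type $\sW$ or $\sM$, then $Z$ is a sum over the partial matchings between the two kinds of paths, with the weights of Lemma \ref{lem:pair}. We choose the sizes so that the leading $p$-adic term of $Z$ counts the perfect matchings of a given graph. The device of recovering a count from leading terms at many primes was used by Brightwell and Winkler \cite{bw-1991}.

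Let $p$ be an odd prime. Let $k_t$, $l_t$ and $r_t$ be the base $p$ digits of $k$, $l$ and $k+l$, and let $e$ be the number of carries in this addition. We use the classical congruences of Lucas, Kummer and Anton (see \cite{granville-1997}) in the form
\begin{equation}\label{eq:anton}
\binom{k+l}{k}\equiv\prod_t\binom{k_t+l_t}{k_t},\qquad
(-p)^{-e}\binom{k+l}{k}\equiv\prod_t\frac{r_t!}{k_t!\,l_t!}\pmod p.
\end{equation}

\begin{lemma}\label{lem:modp}
Let $q>1$ be a power of $p$. If $k=(p-1)q+k'$ and $l=q+l'$ with $0\leq k',l'<q$, then $G(k,l)\equiv k+l\pmod p$.
\end{lemma}

\begin{proof}
By \eqref{eq:anton} and Fermat's little theorem, $g(i,j)\equiv\prod_tg(i_t,j_t)$. For $0\leq j<p$ we have $\sum_{i<p}\binom{i+j}{i}y^i\equiv(1-y)^{p-1-j}$. Taking $y=\frac12$ gives $\sum_{i<p}g(i,j)\equiv1$. Hence every row and every column of the array $(g(i,j))_{0\leq i,j<q}$ has sum congruent to $1$. We group the terms of $G(k,l)$ by $(\lfloor i/q\rfloor,\lfloor j/q\rfloor)$ and obtain
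\[
G(k,l)\equiv q\sum_{i<p-1}g(i,0)+k'g(p-1,0)+l'\sum_{i<p-1}g(i,1)+g(p-1,1)G(k',l').
\]
Here $g(p-1,0)\equiv1$ and $g(p-1,1)\equiv0$, and so $\sum_{i<p-1}g(i,1)\equiv1$. The right-hand side is congruent to $k'+l'$.
\end{proof}

\begin{theorem}\label{thm:paths}
Computing $H(\gamma,\delta)$ is $\#\mathsf P$-complete under polynomial-time Turing reductions, even for pairs without common adjacencies whose components all have type $\sW$ or $\sM$.
\end{theorem}

\begin{proof}
The problem is in $\#\mathsf P$ by \eqref{eq:distance}. We reduce from counting the perfect matchings of a $3$-regular bipartite graph, which is $\#\mathsf P$-complete \cite{dl-1992}. Let $M$ be the number of perfect matchings. It does not change when edges are replaced by paths of odd length.

We first draw the graph in the grid $\Z^3$. Place the $i$-th vertex at $(4i+\epsilon_i,0,0)$, where $\epsilon_i\in\{0,1\}$ is its colour class. Assign the abscissae $4i+\epsilon_i-1$, $4i+\epsilon_i$, $4i+\epsilon_i+1$ to its three edges. If the $h$-th edge, $h\geq1$, receives the abscissae $\alpha$ and $\alpha'$, we route it between its end vertices through
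\[
(\alpha,0,0),\ (\alpha,0,h),\ (\alpha,1,h),\ (\alpha',1,h),\ (\alpha',0,h),\ (\alpha',0,0).
\]
These grid paths are internally disjoint and have odd length. Translate the drawing by $(1,1,1)$, dilate it by $3$, and let $P$ be the set of lattice points on the result. Two points of $P$ are at distance $1$ if and only if they are consecutive on the drawing. So the unit distance graph on $P$ has $M$ perfect matchings. It has equally many points with even and with odd coordinate sum, say $m$ of each, and $M\leq3^m$.

Every point of $P$ has at least two coordinates divisible by $3$. Hence two points $\xi,\eta\in P$ with $\max_i|\xi_i-\eta_i|\leq1$ agree in some coordinate. If moreover $\xi$ is even and $\eta$ is odd, they are at distance $1$.

Let $p\geq5$ be a prime with $P\subset[1,p-2]^3$. To each even point $\xi$ and each odd point $\eta$ we attach the integers with the following eight base $p$ digits, the least significant first:
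\begin{align*}
k(\xi)&:\quad p-1,\ \xi_1,\ p-1-\xi_1,\ \xi_2,\ p-1-\xi_2,\ \xi_3,\ p-1-\xi_3,\ p-1,\\
l(\eta)&:\quad p-1,\ p-\eta_1,\ \eta_1+1,\ p-\eta_2,\ \eta_2+1,\ p-\eta_3,\ \eta_3+1,\ 1.
\end{align*}
Let $(\gamma,\delta)$ be a pair of genomes whose components are the $2m$ paths $\sW_{k(\xi)}$ and $\sM_{l(\eta)}$. It has at most $2mp^8$ genes. By Lemma \ref{lem:modp}, we have $G(k(\xi),l(\eta))\equiv-2\pmod p$ for all $\xi$ and $\eta$.

The addition $k(\xi)+l(\eta)$ has at most eight carries. It has eight if and only if $1\pm(\xi_i-\eta_i)\geq0$ for all $i$, that is, if and only if $\xi$ and $\eta$ are at distance $1$. In that case the digits of the sum are $p-2$, the six numbers $1\pm(\xi_i-\eta_i)$, and two digits $1$. The product of their factorials is $2(p-2)!\equiv2$. Let $\phi(k)$ denote the product of the factorials of the digits of $k$. Lemma \ref{lem:pair} and \eqref{eq:anton} give
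\[
p^8\,u(\sW_{k(\xi)},\sM_{l(\eta)})\equiv
\begin{cases}
-4\,\phi(k(\xi))\,\phi(l(\eta))&\text{if }|\xi-\eta|=1,\\
0&\text{otherwise}
\end{cases}
\pmod p.
\]
Partial matchings with fewer than $m$ pairs contribute $0$ to $p^{8m}Z$ modulo $p$. Therefore
\[
p^{8m}Z\equiv(-4)^m\prod_\xi\phi(k(\xi))\prod_\eta\phi(l(\eta))\cdot M\pmod p.
\]
The factor in front of $M$ is invertible modulo $p$, and $Z$ is computed from $H(\gamma,\delta)$ by Lemma \ref{lem:partition}. So one oracle call gives $M$ modulo $p$. The first $m$ allowed primes are polynomially bounded, and their product exceeds $3^m$. The Chinese remainder theorem recovers $M$.
\end{proof}

\subsection{The median of three genomes}
We reduce from $3$-dimensional matching, which is $\mathsf{NP}$-complete \cite{karp-1972}. An instance consists of nonempty finite sets $U_c$, $c\in\Z/3\Z$, and a set of triples in $U_0\times U_1\times U_2$. One asks whether some of the triples cover every element exactly once. We may assume that every element lies in a triple.

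\begin{construction}\label{con:median}
We construct three genomes $\delta_c$, $c\in\Z/3\Z$. For each triple, take twelve points $z_i$, $i\in\Z/12\Z$, and let $z_iz_{i+1}$ be an adjacency of $\delta_c$ for $c\equiv i\pmod3$. For each $c$, choose an even $i$ with $i+1\equiv c\pmod3$. The four points of this $12$-cycle which are not yet matched by $\delta_c$ are
\[
P_0=z_i,\qquad P_1=z_{i+3},\qquad P_2=z_{i+6},\qquad P_3=z_{i+9}.
\]
We call them the \emph{ports} of colour $c$ of the triple.

Take two further points $y,y'$. For each $c$, list the triples as $t_1,\ldots,t_m$ so that those containing the same element of $U_c$ are consecutive. Using the ports of colour $c$, we define the following \emph{links} of colour $c$:
\begin{itemize}
\item the links $yP_0(t_1)$ and $P_1(t_m)y'$, and the links $P_1(t_h)P_0(t_{h+1})$ for $1\leq h<m$;
\item for each element of $U_c$, contained in the triples $t_a,\ldots,t_b$, the link $P_2(t_b)P_3(t_a)$ and the links $P_2(t_h)P_3(t_{h+1})$ for $a\leq h<b$.
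\end{itemize}
For each link $xx'$ of colour $c$, take two new points $q,q'$. Let $xq$ and $q'x'$ be adjacencies of $\delta_c$, and let $qq'$ be an adjacency of the other two genomes. Now each $\delta_c$ is an involution without fixed points. We denote the total number of points by $2n$.
\end{construction}

\begin{theorem}\label{thm:median}
Given three genomes $\delta_0,\delta_1,\delta_2$ and an integer $r$, it is $\mathsf{NP}$-complete to decide whether some genome $\gamma$ satisfies $\sum_cd(\gamma,\delta_c)\leq r$. This holds even if the three genomes have no telomeres.
\end{theorem}

\begin{proof}
The problem is in $\mathsf{NP}$ by \eqref{eq:distance}. Take the genomes of Construction \ref{con:median}. They have no telomeres, so no pair $(\gamma,\delta_c)$ has a path of type $\sN$. Let $\chi(xx')$ be the number of the genomes $\delta_c$ which have the adjacency $xx'$. By \eqref{eq:distance},
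\[
\sum_cd(\gamma,\delta_c)=3n-\sum_{xx'\in\gamma}\chi(xx')+\sum_c\#\{\text{crowns of }(\gamma,\delta_c)\}.
\]
Give weight $\frac12$ to the points of the $12$-cycles, weight $1$ to the new points on the links, and weight $0$ to $y$ and $y'$. Let $\Omega$ be the total weight, and put $r=3n-\Omega$. For any two points, $\chi(xx')$ is at most the sum of their weights. Call the pair \emph{tight} if equality holds. Then $\sum_cd(\gamma,\delta_c)\leq r$ if and only if the following two conditions hold:
\begin{enumerate}
\item[(a)] all adjacencies of $\gamma$ are tight, and they cover all points of positive weight;
\item[(b)] none of the pairs $(\gamma,\delta_c)$ has a crown.
\end{enumerate}

Every link has an end on a $12$-cycle, and the new point next to this end lies in only one tight pair, namely $qq'$. The tight pairs containing a point of a $12$-cycle are edges of that cycle. So (a) says that $\gamma$ consists of all the pairs $qq'$, one of the two perfect matchings of each $12$-cycle, and possibly $yy'$. We call a triple \emph{chosen} if $\gamma$ contains the edges $z_iz_{i+1}$ of its cycle with $i$ odd.

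Assume (a), fix $c$, and follow the alternating paths of $(\gamma,\delta_c)$. Each link of colour $c$ gives an alternating path between its ends. In the $12$-cycle of a triple which is not chosen, alternating paths join $P_0$ to $P_1$ and $P_2$ to $P_3$. For a chosen triple they join $P_0$ to $P_3$ and $P_1$ to $P_2$. All remaining points other than $y,y'$ lie in common adjacencies. If $yy'$ is an adjacency of $\gamma$, it lies in a crown, and (b) fails.

Suppose that $y$ and $y'$ are telomeres, and consider an element of $U_c$ which lies in $e$ chosen triples. If $e=0$, its links of the second kind close up into one crown. If $e\geq1$, the path starting at $y$ enters the first of these chosen triples at $P_0$. It runs backwards along the links of the second kind to the last of them, and leaves it at $P_1$. One crown remains between any two consecutive chosen triples of this element. In both cases the element accounts for $|e-1|$ crowns, and there are no other crowns. Hence (b) holds if and only if the chosen triples cover every element exactly once. This completes the reduction.
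\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson-1955}
T.~W. Anderson.
\newblock The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities.
\newblock {\em Proc. Amer. Math. Soc.}, 6:170--176, 1955.

\bibitem{at-1994}
R.~Arratia and S.~Tavar\'e.
\newblock Independent process approximations for random combinatorial structures.
\newblock {\em Adv. Math.}, 104(1):90--154, 1994.

\bibitem{bailey-2024}
L.~Bailey, H.~Smith Blake, G.~Cochran, N.~Fox, M.~Levet, R.~Mahmoud, E.~Bailey Matson, I.~Singgih, G.~Stadnyk, X.~Wang, and A.~Wiedemann.
\newblock Complexity and enumeration in models of genome rearrangement.
\newblock {\em Theoret. Comput. Sci.}, 2024. arXiv:2305.01851.

\bibitem{bailey-fpt}
L.~Bailey, H.~Smith Blake, G.~Cochran, N.~Fox, M.~Levet, R.~Mahmoud, I.~Singgih, G.~Stadnyk, and A.~Wiedemann.
\newblock Pairwise rearrangement is fixed-parameter tractable in the Single Cut-and-Join model.
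\newblock In {\em SWAT 2024}, LIPIcs 294, Article 3, 2024. arXiv:2402.01942.

\bibitem{bh-2010}
A.~Barvinok and J.~A. Hartigan.
\newblock Maximum entropy Gaussian approximations for the number of integer points and volumes of polytopes.
\newblock {\em Adv. in Appl. Math.}, 45(2):252--289, 2010.

\bibitem{br-2024}
A.~Barvinok and M.~Rudelson.
\newblock A quick estimate for the volume of a polyhedron.
\newblock {\em Israel J. Math.}, 262, 2024.

\bibitem{bms-2010}
A.~Bergeron, P.~Medvedev, and J.~Stoye.
\newblock Rearrangement models and single-cut operations.
\newblock {\em J. Comput. Biol.}, 17(9):1213--1225, 2010.

\bibitem{bw-1991}
G.~Brightwell and P.~Winkler.
\newblock Counting linear extensions.
\newblock {\em Order}, 8(3):225--242, 1991.

\bibitem{ce-2003}
H.~Cohn and N.~Elkies.
\newblock New upper bounds on sphere packings I.
\newblock {\em Ann. of Math. (2)}, 157(2):689--714, 2003.

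\bibitem{dl-1992}
P.~Dagum and M.~Luby.
\newblock Approximating the permanent of graphs with large factors.
\newblock {\em Theoret. Comput. Sci.}, 102(2):283--305, 1992.

\bibitem{dh-2022}
Y.~Ding and Q.~He.
\newblock Asymptotics for real monotone double Hurwitz numbers.
\newblock arXiv preprint, 2022.

\bibitem{esseen-1966}
C.~G. Esseen.
\newblock On the Kolmogorov--Rogozin inequality for the concentration function.
\newblock {\em Z. Wahrsch. Verw. Gebiete}, 5:210--216, 1966.

\bibitem{fm-2011}
P.~Feij\~ao and J.~Meidanis.
\newblock SCJ: a breakpoint-like distance that simplifies several rearrangement problems.
\newblock {\em IEEE/ACM Trans. Comput. Biol. Bioinform.}, 8(5):1318--1329, 2011.

\bibitem{granville-1997}
A.~Granville.
\newblock Arithmetic properties of binomial coefficients I: Binomial coefficients modulo prime powers.
\newblock In {\em Organic Mathematics}, CMS Conf. Proc. 20, pages 253--276, 1997.

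\bibitem{gpmr-2016}
M.~Guay-Paquet, H.~Markwig, and J.~Rau.
\newblock The combinatorics of real double Hurwitz numbers with real positive branch points.
\newblock {\em Int. Math. Res. Not. IMRN}, 2016(1):258--293, 2016.

\bibitem{karp-1972}
R.~M. Karp.
\newblock Reducibility among combinatorial problems.
\newblock In {\em Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{mkt-2014}
I.~Mikl\'os, S.~Z. Kiss, and E.~Tannier.
\newblock Counting and sampling SCJ small parsimony solutions.
\newblock {\em Theoret. Comput. Sci.}, 552:83--98, 2014.

\bibitem{ms-2015}
I.~Mikl\'os and H.~Smith.
\newblock Sampling and counting genome rearrangement scenarios.
\newblock {\em BMC Bioinformatics}, 16(Suppl 14):S6, 2015.

\bibitem{mt-2012}
I.~Mikl\'os and E.~Tannier.
\newblock Approximating the number of Double Cut-and-Join scenarios.
\newblock {\em Theoret. Comput. Sci.}, 439:30--40, 2012.

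\bibitem{raney-1960}
G.~N. Raney.
\newblock Functional composition patterns and power series reversion.
\newblock {\em Trans. Amer. Math. Soc.}, 94:441--451, 1960.

\bibitem{sj-1989}
A.~Sinclair and M.~Jerrum.
\newblock Approximate counting, uniform generation and rapidly mixing Markov chains.
\newblock {\em Inform. and Comput.}, 82(1):93--133, 1989.

\bibitem{tzs-2009}
E.~Tannier, C.~Zheng, and D.~Sankoff.
\newblock Multichromosomal median and halving problems under different genomic distances.
\newblock {\em BMC Bioinformatics}, 10:120, 2009.

\bibitem{yaf-2005}
S.~Yancopoulos, O.~Attie, and R.~Friedberg.
\newblock Efficient sorting of genomic permutations by translocation, inversion and block interchange.
\newblock {\em Bioinformatics}, 21(16):3340--3346, 2005.

\bibitem{yudin-1989}
V.~A. Yudin.
\newblock Packing of balls in Euclidean space, and extremal problems for trigonometric polynomials.
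\newblock {\em Diskret. Mat.}, 1(2):155--158, 1989.

\end{thebibliography}

\end{document}
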